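\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R} \def\Z{\mathbb Z} \def\d{\mathrm{d}} \def\1{{\bf 1}}

\title{{\bf A Pointwise Proof of Isoperimetric Inequalities for
Non-Local Dirichlet Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a jump kernel on a $\sigma$-finite measure space
$(E,\mathscr F,\mu)$, and let $N$ be an increasing function. Under a lower
bound on $J$ in terms of the increments of $N^{-1}$, one application of
Markov's inequality gives
$$N(|f(x)|)\le C\int_E|f(x)-f(y)|\,J(x,y)\,\mu(\d y),\quad x\in E,$$
whenever $\int_E N(|f|)\,\d\mu\le1$. Integrating this estimate, we obtain a
short proof of the Orlicz-Sobolev type isoperimetric inequalities of
F.-Y.~Wang and J.~Wang for stable-like forms on $\R^n$. No semigroup,
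rearrangement, co-area formula or Minkowski inequality is used. Their four
sharp examples are handled by one common argument.
\end{abstract}

\section{Introduction}

An isoperimetric inequality controls the volume of a set by its perimeter, and
its functional version is a Sobolev inequality with an energy of $L^1$ type.
For a jump kernel $k(|x-y|)$ on $\R^n$, $n\ge1$, this energy is
$$[f]_k:=\int_{\R^n\times\R^n}|f(x)-f(y)|\,k(|x-y|)\,\d x\,\d y,$$
and the perimeter of $A$ is $\frac12[\1_A]_k$. The model case is
$k(r)=r^{-n-\alpha/2}$ with $\alpha\in(0,2)$, where
\begin{equation}\label{FS}
\|f\|_{\frac n{n-\alpha/2}}\le C[f]_k,\quad f\in C_c^\infty(\R^n),
\end{equation}
see \cite{MS,FS}. Wang and Wang \cite[Theorem 1.1]{WW} extended \eqref{FS} to
kernels without scaling invariance, for which an Orlicz norm appears on the
left. The aim of this paper is a simpler proof of their theorem.

We first fix the notation. For an increasing $N:[0,\infty)\to[0,\infty]$ with
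$N(0)=0$ and a measure $\mu$, put
$$\|f\|_N:=\inf\Big\{\lambda>0:\ \int N(|f|/\lambda)\,\d\mu\le1\Big\},\qquad
L_N(\mu):=\{f:\ \|f\|_N<\infty\}.$$
On $\R^n$, $\mu$ is the Lebesgue measure. We call $N$ a Young function if it is
moreover convex and $N(\infty)=\infty$. As usual, we discard the function that
is infinite on all of $(0,\infty)$, for which $L_N(\mu)=\{0\}$. We write
$N\npreceq M$ if $\sup_{t>0}N(t)/M(t)=\infty$.

Given $\alpha\in(0,2)$, a function $h:(0,\infty)\to(0,\infty)$ belongs to
$\mathscr H_\alpha$ if
\begin{enumerate}
\item[(i)] both $h(r)$ and $r/h(r)$ increase with $r$;
\item[(ii)] $\displaystyle\Phi_h(s):=\int_0^s\d t\int_0^{t^{-1/n}}
\frac{\rho^{\alpha-1}}{h(\rho)}\,\d\rho$ is finite for every $s>0$.
\end{enumerate}
Let $N_h:=\Phi_h^{-1}$, with $N_h=\infty$ on $[\Phi_h(\infty),\infty)$ if
$\Phi_h$ is bounded.

\begin{thm}[Wang and Wang]\label{T1}
Let $\alpha\in(0,2)$, $h\in\mathscr H_\alpha$ and $k_h(r):=h(r)r^{-n-\alpha}$.
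Then, for some constant $C>0$,
\begin{equation}\label{OS}
\|f\|_{N_h}\le C[f]_{k_h},\quad f\in L_{N_h}(\mu),
\end{equation}
and hence
\begin{equation}\label{IS}
\inf_{\mu(A)\in(0,\infty)}N_h^{-1}\big(\mu(A)^{-1}\big)
\int_{A\times A^c}k_h(|x-y|)\,\d x\,\d y>0.
\end{equation}
Moreover, for each of the following pairs $(M,k)$ there is a constant $C>0$
such that
\begin{equation}\label{EX}
\|f\|_M\le C[f]_k,\quad f\in L_M(\mu),
\end{equation}
and \eqref{EX} becomes false when $M$ is replaced by any Young function
$N\npreceq M$.
\begin{enumerate}
\item[$(1)$] For $\alpha_1,\alpha_2\in(0,2)$,
\begin{align*}
M(t)&=t^{\frac n{n-\alpha_1/2}}\wedge t^{\frac n{n-\alpha_2/2}},&
k(r)&=r^{-n-\alpha_1/2}\wedge r^{-n-\alpha_2/2};\\
M(t)&=t^{\frac n{n-\alpha_1/2}}\vee t^{\frac n{n-\alpha_2/2}},&
k(r)&=r^{-n-\alpha_1/2}\vee r^{-n-\alpha_2/2}.
\end{align*}
\item[$(2)$] For $\alpha\in(0,2)$, $q\in\R$, and $\lambda\ge2$ so large that
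$M$ is a Young function,
\begin{align*}
M(t)&=\{t\log^q(\lambda+t)\}^{\frac n{n-\alpha/2}},&
k(r)&=r^{-n-\alpha/2}\log^q(2+r^{-1});\\
M(t)&=\{t\log^q(\lambda+t^{-1})\}^{\frac n{n-\alpha/2}},&
k(r)&=r^{-n-\alpha/2}\log^q(2+r).
\end{align*}
\end{enumerate}
\end{thm}

The proof in \cite{WW} starts from the heat kernel bound and the gradient
estimate for the $\alpha$-stable semigroup. It passes to a super Poincar\'e
inequality, estimates isoperimetric constants by the method of Buser and
Ledoux, and ends with the co-area formula.

A shorter route to \eqref{OS} can be assembled from the literature on non-local
perimeters, although we have not seen it written out for Theorem \ref{T1}. It
has three steps. One bounds the perimeter of every set from below, either by
Riesz rearrangement \cite{CN,BS} or by the elementary estimate of Savin and
Valdinoci \cite{SV} (see \cite{Fo} and \cite[Lemma 2.2]{AJ} for general
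kernels). One then integrates over all levels of $f$ by the co-area formula,
which gives a Lorentz type bound as in \cite[Corollary 2.24]{BS}. Finally, one
returns to $\|f\|_N$ by Minkowski's integral inequality in the Orlicz space.
Related Orlicz-Sobolev inequalities are proved in \cite{Fo} and, for quadratic
forms, in \cite{AJ}. The assumptions of both papers force $N$ to be doubling,
that is, $N(2t)\le cN(t)$.

We keep only the idea behind the estimate of \cite{SV}, namely that a small set
cannot fill a large ball, and we use it at a single level for each point. This
bounds $N(|f(x)|)$ by the energy density at $x$, and it remains to integrate in
$x$. The closest earlier argument is Brezis's proof of the fractional Sobolev
inequality, see \cite[Proposition 15.5]{Po} and \cite{Fo}, from which we take
the plan of integrating a pointwise bound. Bounds of this kind for powers also
occur in \cite{CV}.

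A direct transcription of Brezis's argument controls only $N(|f(x)|/2)$, which
suffices when $N$ is doubling. But $N_h$ need not be doubling: for $n=\alpha=1$
and $h(r)=\log^{-2}(1+r^{-1/2})$ one has $\Phi_h(s)\sim\frac1{12}\log^3s$ as
$s\to\infty$. Our observation is that one should halve $N(|f(x)|)$ instead of
$|f(x)|$. The resulting gap between levels, $\Phi_h(2s)-\Phi_h(s)$, can be read
off from (ii). Neither doubling nor convexity is then needed. The latter is
useful too, since the first function $M$ in Theorem \ref{T1}(1) is not convex
when $\alpha_1\ne\alpha_2$.

Section 2 contains the pointwise bound and its integrated form. In Section 3 we
deduce all of Theorem \ref{T1} and note two extensions. No result from the
papers cited above is used. We do not revisit the other topics of \cite{WW}:
abstract super Poincar\'e inequalities, truncated kernels and finite reference
measures.

\section{Pointwise and Orlicz-Sobolev inequalities: general results}

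Let $(E,\mathscr F,\mu)$ be $\sigma$-finite and let $J:E\times E\to[0,\infty]$
be measurable. For a measurable $f:E\to\R$ set
$$Df(x):=\int_E|f(x)-f(y)|\,J(x,y)\,\mu(\d y),$$
where $0\cdot\infty=0$. Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and
strictly increasing with $\Phi(0)=0$. Let $N:=\Phi^{-1}$, with $N=\infty$ on
$[\Phi(\infty),\infty)$. Thus $N$ is continuous as a map into $[0,\infty]$, and
positive on $(0,\infty)$.

\begin{thm}\label{T2}
Assume that there are constants $K>1$ and $\delta>0$ with the following
property: for all $x\in E$ and $s>0$ there is $B\in\mathscr F$ such that
\begin{equation}\label{H}
\mu(B)\ge\frac2s\qquad\text{and}\qquad
\{\Phi(Ks)-\Phi(s)\}\,J(x,y)\ge\delta s^2,\quad y\in B.
\end{equation}
Then
$$\|f\|_N\le\frac K\delta\int_E Df\,\d\mu,\quad f\in L_N(\mu).$$
\end{thm}

The theorem is the integrated form of the next lemma.

\begin{lem}\label{L}
Under the assumption of Theorem $\ref{T2}$, if $\int_EN(|f|)\,\d\mu\le1$, then
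$$N(|f(x)|)\le\frac K\delta\,Df(x),\quad x\in E.$$
\end{lem}

\begin{proof}
Let $0<s<N(|f(x)|)/K$, so that $|f(x)|>\Phi(Ks)$, and take $B$ as in \eqref{H}.
Markov's inequality gives $\mu(|f|>\Phi(s))\le1/s$. Hence the points $y\in B$
with $|f(y)|\le\Phi(s)$ form a set of measure at least $1/s$. At each of them,
$$|f(x)-f(y)|\,J(x,y)\ge\{\Phi(Ks)-\Phi(s)\}\,J(x,y)\ge\delta s^2.$$
So $Df(x)\ge\delta s$, and we let $s\uparrow N(|f(x)|)/K$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Let $0<\lambda<\|f\|_N<\infty$. Then $\int_EN(|f|/\lambda)\,\d\mu>1$, and
$\mu(|f|>\varepsilon)<\infty$ for every $\varepsilon>0$. Consider the
truncations
$$g_t:=(|f|/\lambda-1/t)^+\wedge\Phi(t),\quad t>0.$$
They satisfy $N(g_t)\le t\1_{\{|f|>\lambda/t\}}$. So, by dominated and monotone
convergence, $\int_EN(g_t)\,\d\mu$ increases continuously from $0$ to
$\int_EN(|f|/\lambda)\,\d\mu$, and it equals $1$ for some $t$. For this $t$,
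Lemma \ref{L} and $|g_t(x)-g_t(y)|\le|f(x)-f(y)|/\lambda$ yield
$$1=\int_EN(g_t)\,\d\mu\le\frac K\delta\int_EDg_t\,\d\mu
\le\frac K{\delta\lambda}\int_EDf\,\d\mu.$$
Letting $\lambda\uparrow\|f\|_N$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1} and extensions}

\subsection{Proof of Theorem \ref{T1}}

Let $E=\R^n$ and $J(x,y)=k(|x-y|)$, with $k(0):=\infty$, so that
$\int Df\,\d\mu=[f]_k$. By inscribing a cube in a ball we see that
\begin{equation}\label{V}
\mu(\{y:|x-y|\le r\})\ge(r/\sqrt n)^n,\quad x\in E,\ r>0.
\end{equation}
Thus a ball of radius $r_s:=\sqrt n\,(2/s)^{1/n}$ has measure at least $2/s$,
and Theorem \ref{T2} applies as soon as
\begin{equation}\label{H2}
\{\Phi(Ks)-\Phi(s)\}\,k(r)\ge\delta s^2,\quad s>0,\ 0<r\le r_s.
\end{equation}

\medskip\noindent
(a) \textbf{For \eqref{OS} and \eqref{IS}.}
By (ii), $\Phi_h$ is continuous and strictly increasing with $\Phi_h(0)=0$.
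Write $(2s)^{-1/n}=\varepsilon r_s$, where $\varepsilon:=4^{-1/n}n^{-1/2}<1$.
Since $h$ is increasing,
$$\Phi_h(2s)-\Phi_h(s)\ge s\int_0^{\varepsilon r_s}
\frac{\rho^{\alpha-1}}{h(r_s)}\,\d\rho
=\frac{s(\varepsilon r_s)^\alpha}{\alpha h(r_s)}
=\frac{2\varepsilon^{n+\alpha}}\alpha\cdot\frac{s^2}{k_h(r_s)}.$$
By (i), $k_h(r)=\frac{h(r)}r\,r^{1-n-\alpha}$ is decreasing. So \eqref{H2} holds
with $K=2$ and $\delta=2\varepsilon^{n+\alpha}/\alpha$, which proves \eqref{OS}
with $C=\alpha(4^{1/n}\sqrt n)^{n+\alpha}$. For $f=\1_A$ we have
$\|f\|_{N_h}=1/\Phi_h(\mu(A)^{-1})$, so the infimum in \eqref{IS} is at least
$1/(2C)$.

\medskip\noindent
(b) \textbf{Common properties of the four pairs.}
From now on, $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with
constants independent of the variables $r,s,t,\tau>0$. Put
$$u(r):=\frac1{r^{2n}k(r)}.$$
In every case $M$ is an increasing homeomorphism of $[0,\infty)$ and $u$ is
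continuous. We claim that, for some $a,b\in(0,1)$,
\begin{gather}
M(2t)\lesssim M(t),\label{A}\\
k(\tau r)\lesssim(\tau^{-n-a}\vee\tau^{-n-b})\,k(r),\label{B}\\
M(u(r))\asymp r^{-n}.\label{C}
\end{gather}
For the pairs in (1) these are immediate, with $a=\alpha_1/2$, $b=\alpha_2/2$
and equality in \eqref{C}.

For the pairs in (2), multiplying $w>0$ by $\tau$ changes $\log(2+w)$ and
$\log(\lambda+w)$ by a factor between $(1+2|\log\tau|)^{-1}$ and
$1+2|\log\tau|$. This gives \eqref{A}, and \eqref{B} for any
$0<a<\alpha/2<b<1$. Next, let $\sigma=1$ for the first pair and $\sigma=-1$ for
the second. With $w=r^{-\sigma}$,
$$r^nM(u(r))=\bigg\{
\frac{\log\big(\lambda+w^{n-\alpha/2}\log^{-\sigma q}(2+w)\big)}{\log(2+w)}
\bigg\}^{\frac{qn}{n-\alpha/2}}.$$
The quotient is positive and continuous in $w$. It tends to
$\log\lambda/\log2$ as $w\to0$ and to $n-\alpha/2>0$ as $w\to\infty$. This
proves \eqref{C}.

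\medskip\noindent
(c) \textbf{For \eqref{EX}.}
Let $\Phi=M^{-1}$. By \eqref{A} and \eqref{C},
$$M\big(\Phi(s)+u(r_s)\big)\lesssim M(\Phi(s))\vee M(u(r_s))\lesssim s.$$
In other words, $\Phi(Ks)-\Phi(s)\ge u(r_s)$ for some constant $K>1$. For
$r\le r_s$ we have $k(r_s)\lesssim k(r)$ by \eqref{B}, and so
$$\{\Phi(Ks)-\Phi(s)\}\,k(r)\gtrsim u(r_s)k(r_s)=r_s^{-2n}\asymp s^2.$$
This is \eqref{H2}, and \eqref{EX} follows.

\medskip\noindent
(d) \textbf{For the sharpness.}
Let $B_r$ be the ball of radius $r$ centered at $0$. Since
$B_r\cap(B_r+z)\supset B_{r-|z|}$ for $|z|<r$, we have
$\mu(B_r\triangle(B_r+z))\le2n\mu(B_r)(1\wedge\frac{|z|}r)$ for all $z$. Hence,
by \eqref{B} and $a,b\in(0,1)$,
\begin{align*}
[\1_{B_r}]_k&=\int_{\R^n}\mu\big(B_r\triangle(B_r+z)\big)\,k(|z|)\,\d z\\
&\lesssim r^{2n}\int_0^\infty(1\wedge\tau)\,k(\tau r)\,\tau^{n-1}\,\d\tau
\lesssim r^{2n}k(r)=\frac1{u(r)}.
\end{align*}
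Suppose that \eqref{EX} holds with a Young function $N$ in place of $M$. As
$N(0+)=0$, we have $\1_{B_r}\in L_N(\mu)$. So $\|\1_{B_r}\|_N<c/u(r)$ for some
constant $c>0$ and all $r>0$. By the definition of the norm, \eqref{C} and
\eqref{A},
$$N(u(r)/c)\le\mu(B_r)^{-1}\asymp M(u(r))\lesssim M(u(r)/c).$$
By \eqref{C} and continuity, $u$ takes every value in $(0,\infty)$. Therefore
$\sup_{t>0}N(t)/M(t)<\infty$, which completes the proof of Theorem \ref{T1}.
\qed

\subsection{Extensions to the lattice and to other powers}

Steps (a)--(c) use the space $E$ only through \eqref{V}. This bound also holds
for the counting measure on $\Z^n$, where the ball contains at least
$(2\lfloor r/\sqrt n\rfloor+1)^n$ points. Hence \eqref{OS}, \eqref{IS} and
\eqref{EX} hold on $\Z^n$, with sums over $x\ne y$ and the same constants. This
recovers the inequalities of \cite[Theorem 3.2]{WW}, which were obtained there
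by subordinating the simple random walk.

Finally, let $p>0$ and replace $\Phi(Ks)-\Phi(s)$ in \eqref{H} by its $p$-th
power. The two proofs of Section 2, with $|f(x)-f(y)|^p$ in the definition of
$Df$, then give
$$\|f\|_N^p\le\frac K\delta\int_{E\times E}|f(x)-f(y)|^p\,J(x,y)\,
\mu(\d x)\,\mu(\d y),\quad f\in L_N(\mu).$$
For $p=2$ this is an Orlicz-Sobolev inequality for the Dirichlet form itself.

\end{document}
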